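# When is maximum entropy on the mean equal to the Cramér rate function?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaisbourd, Choksi, Goodwin, Hoheisel and Schönlieb state that the maximum entropy on the mean function of a steep prior equals its Cramér rate function, under a condition on the support. We show that the discrete case of this statement is false, and we replace it by necessary and sufficient conditions. We characterize the priors on $\mathbb R^d$ for which equality holds, with no moment or regularity assumption. We also classify the supports on which it holds for every prior. This classification is the same for all superlinear $\varphi$-divergences with $\varphi(0)<\infty$. The proofs rest on an exact formula for the dual value of a general convex moment problem, which needs no constraint qualification.

## 1. The problem and previous results

For a Borel probability measure $P$ on $\mathbb R^d$, put
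$$\psi(\theta)=\log\int e^{\langle\theta,x\rangle}dP,\qquad \Theta=\{\psi<\infty\},\qquad I=\psi^*,$$
$$\kappa(y)=\inf\{\mathrm{KL}(Q\|P): Q\text{ has mean }y\}.$$
Thus $I$ is the Cramér rate function and $\kappa$ is the maximum entropy on the mean function. Always $I\le\kappa$. We ask when equality holds.

Let $C$ be the set of means of probability measures $Q\ll P$. This is the *convex core* of $P$ [4]. It depends only on the null sets of $P$, and $\operatorname{cl}C=\operatorname{cl}\operatorname{conv}\operatorname{supp}P$. For discrete $P$ it is the convex hull of the atoms.

Faces are always nonempty. For a face $F$ of $C$, write $\operatorname{lin}F=\operatorname{span}(F-F)$, $F^\perp=(\operatorname{lin}F)^\perp$, and
$$\psi_F(\theta)=\log\int_{\operatorname{aff}F}e^{\langle\theta,x\rangle}dP,\qquad\Theta_F=\{\psi_F<\infty\}.$$
The support function of a set $A$ is $\sigma_A$, and $\operatorname{bar}A=\{\sigma_A<\infty\}$.

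### Previous results

- Donsker and Varadhan [10] proved $\kappa=I$ when $\Theta=\mathbb R^d$.
- Vaisbourd et al. [14, Theorem 3.1] assume that the exponential family of $P$ is minimal and steep, with $0\in\operatorname{int}\Theta$. They state that $\kappa=I$ if $P$ has a Lebesgue density, or if $P$ is discrete and the convex hull of its support is closed.
- The strongest general results are due to Csiszár and Matúš. They showed that $\operatorname{dom}\kappa=C$ and that $\kappa=\psi_F^*$ on $\operatorname{ri}F$ [4, 5]. They described the closure of an exponential family through "accessible" faces [6], and proved $\operatorname{dom}I=C+\operatorname{bar}\Theta$ [7]. Equality for Lebesgue densities and for $d=1$ follows from this work. In [8] they extended the facial description of the primal problem to general convex integrands, allowing for a duality gap.
- Vysotsky [15, Theorem 1] considered a supporting hyperplane of positive mass. He characterized when the restriction of $I$ to it is, up to the natural constant, the rate function of the conditioned law. His condition compares projections of the two parameter sets.
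- Borwein and Lewis [3] and Léonard [11] represent the dual value by adding singular terms to the primal problem. They need topological or Orlicz integrability assumptions. For relative entropy, Léonard's assumption is $0\in\operatorname{int}\Theta$.

### A counterexample to the discrete case of [14, Theorem 3.1]

The mechanism is that of [15, Example 5]: light tails on a face and heavier tails off it. For $j=0,1,2,\dots$ let
$$P\{(j,0)\}=\frac{1}{2e\,j!},\qquad P\{(j,1)\}=2^{-j-2}.$$
Then $\Theta=\{\theta_1<\log2\}$, and on this set
$$e^{\psi(\theta)}=\tfrac12\exp(e^{\theta_1}-1)+\frac{e^{\theta_2}}{2(2-e^{\theta_1})}.$$
The family is minimal, and it is steep because $\Theta$ is open [2, Theorem 8.2]. The convex hull of the support is the closed set $[0,\infty)\times[0,1]$. So all the hypotheses of [14] hold.

Let $s>2$. A law $Q\ll P$ with mean $(s,0)$ lives on the lower line, so
$$\kappa(s,0)=\log2+s\log s-s+1.$$
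Letting $\theta_2\to-\infty$ gives
$$I(s,0)=\log 2+\sup_{\theta_1<\log2}(s\theta_1-e^{\theta_1}+1)=\log2+s\log2-1.$$
The gap $s\log(s/2)-s+2$ is positive and unbounded. The error in [14] is in the boundary case, where a bound proved for members of the exponential family is applied to a mixture.

## 2. Results

### Relative entropy

**Theorem 1.** Let $P$ be any Borel probability measure on $\mathbb R^d$.

**(a)** For every $y$, we have $I(y)=\inf_v\{\kappa(y-v)+\sigma_\Theta(v)\}$.

**(b)** $\kappa=I$ on $\mathbb R^d$ if and only if

- **(A1)** $C+\operatorname{bar}\Theta\subset C$, and
- **(A2)** $\Theta_F\subset\operatorname{cl}(\Theta+F^\perp)$ for every face $F$ of $C$.

**(c)** Let $y\in\operatorname{ri}F$ for a face $F$ of $C$. Then $\kappa(y)=I(y)$ if and only if $(y-\operatorname{bar}\Theta)\cap C\subset F$ and some maximizer of $\langle\theta,y\rangle-\psi_F(\theta)$ lies in $\operatorname{cl}(\Theta+F^\perp)$.

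### Classification of supports

Let $\varphi:[0,\infty)\to[0,\infty]$ be convex and finite on $(0,\infty)$, with $\varphi(0)=\varphi(0+)$ and $\varphi(1)=0$. Put $\varphi^*(r)=\sup_{t\ge0}(rt-\varphi(t))$ and $c_\varphi=\lim_{t\to\infty}\varphi(t)/t$. Define
$$\kappa_\varphi(y)=\inf\Big\{\int\varphi\Big(\frac{dQ}{dP}\Big)dP:\ Q\ll P\text{ has mean }y\Big\},$$
$$I_\varphi(y)=\sup_{\alpha\in\mathbb R,\ \theta\in\mathbb R^d}\Big\{\alpha+\langle\theta,y\rangle-\int\varphi^*(\alpha+\langle\theta,x\rangle)\,dP\Big\}.$$
For $\varphi(t)=t\log t-t+1$ these are $\kappa$ and $I$.

An *escape direction* of a measure is a limit of $x_n/|x_n|$, where the $x_n$ lie in its support and $|x_n|\to\infty$. Write $P\sim\nu$ if $P$ and $\nu$ have the same null sets.

**Theorem 2.** Let $\nu$ be a Borel probability measure on $\mathbb R^d$ with convex core $C$. Fix any $\varphi$ with $\varphi(0)<\infty$ and $c_\varphi=\infty$. The following are equivalent.

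**(a)** $\kappa=I$ for every $P\sim\nu$.

**(b)** $\kappa=I$ for every $P\sim\nu$ whose set $\Theta$ is open.

**(c)** $\kappa_\varphi=I_\varphi$ for every $P\sim\nu$.

**(d)** Both of the following hold:

- **(S1)** $C+u\subset C$ for every escape direction $u$ of $\nu$.
- **(S2)** For every face $F$ of $C$, no escape direction of $\nu|_{\mathbb R^d\setminus\operatorname{aff}F}$ lies in $\operatorname{lin}F$.

If $\nu$ is not carried by a hyperplane, the priors in (b) satisfy all the analytic assumptions of [14]. Thus (d) is the weakest support hypothesis under which that theorem is true, and under (d) its analytic assumptions can all be dropped.

The remaining divergences behave differently.

**Theorem 3.** Let $P$ be any Borel probability measure on $\mathbb R^d$.

**(a)** If $\varphi(0)<\infty$ and $c_\varphi<\infty$, then $\kappa_\varphi=I_\varphi$ if and only if $C$ is closed.

**(b)** If $\varphi(0)=\infty$ and $\kappa_\varphi\not\equiv\infty$, then $\kappa_\varphi=I_\varphi$.

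So the closedness hypothesis of [14], which fails to suffice for relative entropy, is exactly right for the Hellinger and total variation divergences.

### General moment problems

We use the setting of [8], without strict convexity. Let $(Z,\mu)$ be a $\sigma$-finite measure space and let $T:Z\to\mathbb R^k$ be measurable. Let $\beta:Z\times[0,\infty)\to(-\infty,\infty]$ be measurable in $z$, convex in $t$ and finite for $t>0$, with $\beta(z,0)=\beta(z,0+)$. Put $\beta^*(z,r)=\sup_{t\ge0}(rt-\beta(z,t))$. We suppress $z$ and $d\mu$. An integral is $+\infty$ if the positive part of its integrand is not integrable.

A *density* is a measurable function $g:Z\to[0,\infty)$. It is *feasible* if $gT$ is integrable and $H(g):=\int\beta(g)<\infty$. Its moment is then $m(g)=\int gT$. Define
$$J(a)=\inf\{H(g):g\text{ feasible},\ m(g)=a\},\qquad K(\theta)=\int\beta^*(\langle\theta,T\rangle),$$
$$M=\{J<\infty\},\qquad D=\{K<\infty\},\qquad\sigma=\sigma_D,\qquad B=\operatorname{bar}D.$$
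The primal value is $J(a)$ and the dual value is $K^*(a)$. **We assume only that $M$ and $D$ are nonempty.**

**Theorem 4.** For every $a\in\mathbb R^k$,
$$K^*(a)=\inf_{v\in\mathbb R^k}\{J(a-v)+\sigma(v)\}.$$
In particular, $\operatorname{dom}K^*=M+B$. The infimum is attained if $\operatorname{int}D\ne\emptyset$.

For a face $G$ of $M$, put $L_G=\operatorname{aff}G$ and $Z_G=\{T\in L_G\}$. Lemma 4 below shows that $L_G$ is a linear subspace. Let $J_G,K_G,D_G$ be defined as above, with $\mu$ restricted to $Z_G$.

**Theorem 5.** **(a)** Let $E$ be an affine subspace with $E+B\subset E$, for example $E=\mathbb R^k$. Then $J=K^*$ on $E$ if and only if

- **(i)** $(M\cap E)+B\subset M$, and
- **(ii)** $D_G\subset\operatorname{cl}(D+L_G^\perp)$ for every face $G$ of $M$ that meets $E$.

**(b)** Suppose that $\beta(z,\cdot)$ has right derivative $-\infty$ at $0$ whenever $\beta(z,0)<\infty$. Let $a\in\operatorname{ri}G$ for a face $G$ of $M$. Then $J(a)=K^*(a)$ if and only if $(a-B)\cap M\subset G$ and some maximizer of $\langle\theta,a\rangle-K_G(\theta)$ lies in $\operatorname{cl}(D+L_G^\perp)$.

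### What is new

To my knowledge, Theorems 2, 3(a), 4 and 5 are new. Theorem 4 extends the domain formula of [7] from relative entropy to all these integrands, and it determines the values as well. With finitely many constraints, it replaces the singular functionals of [11] by a single vector and removes the integrability assumption.

Theorem 1 is the relative entropy case of Theorems 4 and 5. I have not found it stated, but it is close to the theory of exponential families in [5, 6, 7], and parts of it can presumably be derived from there. Condition (A2) is a facewise form of Vysotsky's projection condition. Theorem 3(b) is included to complete the list of cases.

Lemmas 1 and 4 are essentially in [8], and we prove them for completeness. The Fatou step in Theorem 4 follows the idea of Olech's lemma and of Fatou lemmas with asymptotic cones [12, 1], and gives the case $\operatorname{int}D\neq\emptyset$. Lemma 3 removes that restriction.

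### Standard facts

We use the following from [13].

- The biconjugate of a proper convex function is its lower semicontinuous hull. It agrees with the function on the relative interior of the domain.
- The relative interiors of the faces of a convex set $M$ partition $M$, and each face $G$ equals $M\cap\operatorname{aff}G$.
- The midpoint of a point of $\operatorname{ri}M$ and a point of $\operatorname{cl}M$ lies in $\operatorname{ri}M$.
- For a nonempty convex set $D$ and a subspace $L$,
$$\theta\in\operatorname{cl}(D+L^\perp)\iff\langle\theta,v\rangle\le\sigma_D(v)\ \text{ for all }v\in L.\tag{1}$$

## 3. Proof of Theorem 4

Fix sets $Z_n\uparrow Z$ of finite measure, with $T$ bounded on each. We repeatedly use Young's inequality
$$g\langle\theta,T\rangle\le\beta(g)+\beta^*(\langle\theta,T\rangle).\tag{2}$$
Since $M$ and $D$ are nonempty, (2) shows that $\beta(g)$ is integrable for every feasible $g$. It also shows that $\beta^*(\langle\theta,T\rangle)$ is integrable for every $\theta\in D$.

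**Lemma 1.** $J$ is proper and convex, and $J^*=K$. Hence $K^*$ is the lower semicontinuous hull of $J$, and $\operatorname{dom}K^*\subset\operatorname{cl}M$.

*Proof.* Convexity is clear. Integrating (2) gives $J^*\le K$ and $J>-\infty$.

Fix $\theta$ and a feasible $f$. On $Z_n$, let $g_n(z)$ be the first maximizer of $t\langle\theta,T(z)\rangle-\beta(z,t)$ in the list consisting of $f(z)$ and the first $n$ positive rationals. Elsewhere put $g_n=f$. Then $g_nT$ is integrable.

The functions $g_n\langle\theta,T\rangle-\beta(g_n)$ dominate the integrable function $f\langle\theta,T\rangle-\beta(f)$, and they increase to $\beta^*(\langle\theta,T\rangle)$. So each $g_n$ is feasible, and monotone convergence gives $J^*(\theta)\ge K(\theta)$. ∎

**Lemma 2.** Let $g$ be a density and $\pi$ an orthogonal projection of $\mathbb R^k$. Define a subspace $W$ by
$$W^\perp=\{v:\langle v,\pi T\rangle=0\text{ a.e. on }\{g>0\}\},$$
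so that $\pi T\in W$ a.e. on $\{g>0\}$. There is a set $A$ of finite measure on which $g$ and $T$ are bounded, with the following property. For all small $r\in W$ there is a bounded function $h_r$ vanishing off $A$ such that
$$g+h_r\ge0,\qquad\int h_r\,\pi T=r,\qquad\lim_{r\to0}\int_A|\beta(g+h_r)-\beta(g)|=0.$$

*Proof.* Let $A_n$ consist of those $z\in Z_n$ for which $1/n\le g(z)\le n$ and $|\beta(z,t)|\le n$ for all $t\in[g(z)/2,2g(z)]$. These sets are measurable and increase to $\{g>0\}$.

The kernels of the matrices $\Gamma_n=\int_{A_n}(\pi T)(\pi T)^\top$ decrease, and their intersection is $W^\perp$. So $\ker\Gamma_n=W^\perp$ for some $n$, and this $\Gamma_n$ is invertible on $W$. Put
$$A=A_n,\qquad h_r=1_A\langle\Gamma_n^{-1}r,\pi T\rangle.$$
Then $\int h_r\pi T=r$, and $|h_r|\le g/2$ for small $r$. Dominated convergence gives the limit. ∎

**Lemma 3.** Let $\pi$ be an orthogonal projection, and let $g$ be a density such that $\beta(g)$ and $g\,\pi T$ are integrable. Then there are feasible densities $g_n$ with $\pi m(g_n)=\int g\,\pi T$ and $H(g_n)\to H(g)$.

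*Proof.* Take $A,W,h_r$ from Lemma 2, and fix a feasible $f$. Let $f_n=g$ on $A\cup(Z_n\cap\{g\le n\})$, and $f_n=\min(f,g)$ elsewhere. Then $f_nT$ is integrable, and
$$0\le f_n\le g,\qquad|\beta(f_n)|\le|\beta(f)|+|\beta(g)|.$$
At every point, $f_n=g$ for large $n$. By dominated convergence, $H(f_n)\to H(g)$ and
$$r_n:=\int(g-f_n)\,\pi T\to0.$$
Also $r_n\in W$. For large $n$, take $g_n=f_n+h_{r_n}$. ∎

*Proof of Theorem 4.* For $\theta\in D$ and any $v$, Lemma 1 gives
$$\langle\theta,a\rangle-K(\theta)\le J(a-v)+\langle\theta,v\rangle\le J(a-v)+\sigma(v).$$
This proves "$\le$". For the reverse inequality, assume $K^*(a)<\infty$.

*Step 1: normalization.* Choose $\theta_0\in\operatorname{ri}D$ and replace $\beta(z,t)$ by $\beta(z,t)-t\langle\theta_0,T(z)\rangle$. This translates $D$ by $-\theta_0$ and subtracts $\langle\theta_0,\cdot\rangle$ from each of $J$, $K^*$ and $\sigma$. So we may assume $0\in\operatorname{ri}D$. Let $\pi$ be the orthogonal projection onto $V=\operatorname{span}D$. Then $\sigma=\sigma\circ\pi$.

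*Step 2: a limiting density.* By Lemma 1 there are feasible $g_n$ with
$$m(g_n)\to a,\qquad\limsup_n H(g_n)\le K^*(a).\tag{3}$$
Every sequence $(g_n)$ of nonnegative measurable functions admits convex combinations $\tilde g_n\in\operatorname{conv}(g_n,g_{n+1},\dots)$ that converge a.e. in $[0,\infty]$. This is [9, Lemma A1.1], applied to a probability measure equivalent to $\mu$. Such combinations preserve (3), so assume $g_n\to g$ a.e.

If $e\in V$ and $\varepsilon>0$ is small, then $\pm\varepsilon e\in D$. By (2),
$$\varepsilon g_n|\langle e,T\rangle|\le\beta(g_n)+\max_\pm\beta^*(\pm\varepsilon\langle e,T\rangle).$$
Hence $\int g_n|\pi T|$ is bounded. Put $N=\{\pi T=0\}$. By Fatou's lemma, $g$ is finite a.e. off $N$, and the integral $b=\int_{Z\setminus N}g\,\pi T$ converges absolutely.

*Step 3: its cost.* Let $\gamma=\liminf_n\int_N\beta(g_n)$. Since $0\in D$, we have $\gamma>-\infty$.

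For $\theta\in D$, the function $\langle\theta,T\rangle=\langle\theta,\pi T\rangle$ vanishes on $N$. By (2), the functions $\beta(g_n)-g_n\langle\theta,T\rangle$ have a common integrable lower bound. Fatou's lemma on $Z\setminus N$, together with (3), gives
$$\gamma+\int_{Z\setminus N}\beta(g)-\langle\theta,b\rangle\le K^*(a)-\langle\theta,a\rangle\qquad(\theta\in D).$$
In particular, $\gamma$ is finite and $\beta(g)$ is integrable off $N$.

Fix $\eta>0$. On $N$, redefine $g$ to equal some $g_n$ with $\int_N\beta(g_n)\le\gamma+\eta$. Taking the supremum over $\theta\in D$ yields
$$H(g)+\sigma(a-b)\le K^*(a)+\eta,\qquad\int g\,\pi T=b.$$

*Step 4: feasibility.* The function $gT$ need not be integrable. However, Lemma 3 gives a feasible $g'$ with $\pi m(g')=b$ and $H(g')\le H(g)+\eta$. Put $v=a-m(g')$. Then $\sigma(v)=\sigma(a-b)$, so
$$J(a-v)+\sigma(v)\le K^*(a)+2\eta.$$
This proves the formula. If $\operatorname{int}D\ne\emptyset$, then $\pi$ is the identity. In that case $v=a-b$ does not depend on $\eta$, so it attains the infimum. ∎

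## 4. Proof of Theorem 5

**Lemma 4.** Let $G$ be a face of $M$. Then $L_G$ is a linear subspace, and every feasible $g$ with $m(g)\in L_G$ vanishes a.e. off $Z_G$. The number $\omega_G=\int_{Z\setminus Z_G}\beta(0)$ is finite, $\operatorname{dom}J_G=G$, and
$$J=\omega_G+J_G\ \text{ on }L_G,\qquad J=\omega_G+K_G^*\ \text{ on }\operatorname{ri}G.$$
Consequently,
$$J(a)\le J(b)+\sigma_{D_G}(a-b)\qquad(a\in\operatorname{ri}G,\ b\in G).\tag{4}$$

*Proof.* Let $g$ be feasible with $a=m(g)\in L_G$. Then $a\in M\cap L_G=G$. Apply Lemma 2 with $\pi$ the identity. We have $a\in W$, and $a\pm r\in M$ for all small $r\in W$. Since $G$ is a face, $a\pm r\in G$. Hence $W=a+W\subset L_G$.

It follows that $L_G$ contains $0$ and that $g=0$ a.e. off $Z_G$. Since $\beta(g)$ is integrable, $\omega_G$ is finite. Restriction to $Z_G$ and extension by zero now show that $J=\omega_G+J_G$ on $L_G$. Off $L_G$ we have $J_G=\infty$, so $\operatorname{dom}J_G=G$.

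Since $D\subset D_G$, Lemma 1 applies on $Z_G$ and gives $J_G=K_G^*$ on $\operatorname{ri}G$. Finally, (4) follows from the inequality $K_G^*(a)\le J_G(b)+\sigma_{D_G}(a-b)$. ∎

By Theorem 4, the equality $J(a)=K^*(a)$ is equivalent to
$$J(a)\le J(a-v)+\sigma(v)\quad\text{whenever }v\in B\text{ and }a-v\in M.\tag{5}$$

*Proof of Theorem 5(a).* The set $B$ is a convex cone, and it is parallel to $E$.

Suppose $J=K^*$ on $E$. Then (i) follows from $\operatorname{dom}K^*=M+B$. For (ii), take $b\in G\cap E$, $\theta\in D_G$ and $v\in L_G\cap B$. For every $t>0$, Lemma 4 and (5) give
$$\omega_G+\langle\theta,b+tv\rangle-K_G(\theta)\le J(b+tv)\le J(b)+t\sigma(v).$$
Letting $t\to\infty$ gives $\langle\theta,v\rangle\le\sigma(v)$. This inequality is trivial for $v\notin B$, so (1) yields (ii).

Conversely, assume (i) and (ii). Let $a\in E$ and $v\in B$, with $b=a-v\in M$. Then $b\in E$, so by (i) both $a=b+v$ and $b+2v$ lie in $M$. Let $G$ be the face with $a\in\operatorname{ri}G$. Since $a$ is the midpoint of $b$ and $b+2v$, we have $b\in G$ and $v\in L_G$. By (ii) and (1), $\sigma_{D_G}(v)\le\sigma(v)$. Now (4) gives (5). ∎

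*Proof of Theorem 5(b).* Suppose first that $b=a-v\in M\setminus G$ for some $v\in B$. Take a feasible $f$ with moment $b$. Since $b\notin L_G$, the density $f$ is positive on a non-null subset of $Z\setminus Z_G$. For $0<t<1$ put
$$e_t=\int_{Z\setminus Z_G}\Big[\beta(f)-\beta(0)-\frac{\beta(tf)-\beta(0)}t\Big].$$
Here $\beta(0)$ is finite a.e., because $\omega_G$ is finite. The integrand is nonnegative, and as $t\downarrow0$ it tends to $\infty$ where $f>0$. So $e_t\to\infty$ by Fatou's lemma.

Every feasible $g$ with moment $a$ vanishes off $Z_G$. Therefore
$$H((1-t)g+tf)\le(1-t)H(g)+tH(f)-te_t.$$
Taking the infimum over $g$ gives
$$J(a-tv)+\sigma(tv)-J(a)\le t\,[H(f)-J(a)+\sigma(v)-e_t].$$
The right side is negative for small $t$, so (5) fails.

Now suppose $(a-B)\cap M\subset G$. Then (5) says that $v=0$ minimizes $J_G(a-v)+\sigma(v)$ over $L_G$. The first term is finite near $0$ in $L_G$. By the subdifferential sum rule [13, Theorem 23.8], (5) holds exactly when some subgradient $\theta$ of $J_G$ at $a$ satisfies $\langle\theta,v\rangle\le\sigma(v)$ on $L_G$.

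Since $J_G^*=K_G$ and $J_G(a)=K_G^*(a)$, these subgradients are the maximizers of $\langle\theta,a\rangle-K_G(\theta)$. Now apply (1). ∎

## 5. Proofs of Theorems 1 and 3

Take $Z=\mathbb R^d$, $\mu=P$, $T(x)=(1,x)$ and $\beta=\varphi$. Then $\kappa_\varphi(y)=J(1,y)$ and $I_\varphi(y)=K^*(1,y)$. The function $\varphi^*$ is nondecreasing, and
$$\varphi^*(0)=0,\qquad\varphi^*(r)\ge\max\{r,-\varphi(0)\}.$$
It is finite for $r<c_\varphi$ and infinite for $r>c_\varphi$. In particular, $0\in D$.

For $A\subset\mathbb R^d$ write $\widehat A=\{s(1,y):s\ge0,\ y\in A\}$.

**Claim.** If $\varphi(0)<\infty$, then $M=\widehat C$.

The inclusion $M\subset\widehat C$ is clear. Conversely, let $g$ be a density with $gT$ integrable. Apply Lemma 2 with $\pi$ the identity. Put $Y_n=A\cup(Z_n\cap\{g\le n\})$ and $r_n=\int_{Z\setminus Y_n}gT$. For large $n$, the density $g1_{Y_n}+h_{r_n}$ has the same moment as $g$. It is bounded, so it is feasible. This proves the claim.

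In this case the faces of $M$ other than $\{0\}$ are the cones $\widehat F$ over the faces $F$ of $C$. We have $Z_{\widehat F}=\operatorname{aff}F$, and $(0,v)\in L_{\widehat F}$ exactly when $v\in\operatorname{lin}F$. Also
$$\operatorname{supp}(P|_{\operatorname{aff}F})\subset\operatorname{cl}F.\tag{6}$$
Indeed, conditioning $P|_{\operatorname{aff}F}$ on a small ball of positive mass gives a law whose mean lies in $C\cap\operatorname{aff}F=F$.

If $c_\varphi=\infty$, then $\mathbb R\times\{0\}\subset D$, so $B\subset\{0\}\times\mathbb R^d$. Theorem 5(a) then applies with
$$E=\{1\}\times\mathbb R^d.$$

*Proof of Theorem 1.* Here $\varphi^*(r)=e^r-1$ and $\varphi'(0+)=-\infty$. Thus
$$K_{\widehat F}(\alpha,\theta)=e^{\alpha+\psi_F(\theta)}-P(\operatorname{aff}F),\qquad D_{\widehat F}=\mathbb R\times\Theta_F,\qquad D=\mathbb R\times\Theta.$$
For fixed $\theta\in\Theta_F$, the expression $\alpha+\langle\theta,y\rangle-K_{\widehat F}(\alpha,\theta)$ is maximal at $\alpha=-\psi_F(\theta)$. Taking $F=C$ gives $K^*(1,y)=I(y)$. Moreover $\sigma(0,v)=\sigma_\Theta(v)$, and $\sigma(s,v)=\infty$ for $s\neq0$.

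In view of (1), parts (a), (b) and (c) are now Theorems 4, 5(a) and 5(b), respectively. ∎

*Proof of Theorem 3(a).* Write $c=c_\varphi$, and let $F$ be a face of $C$.

If $(\alpha,\theta)\in D_{\widehat F}$, then $\alpha+\langle\theta,x\rangle\le c$ for a.e. $x\in\operatorname{aff}F$. By Lemma 4, each point of $F$ is the mean of a law absolutely continuous with respect to $P|_{\operatorname{aff}F}$. So the inequality holds on all of $F$. Conversely, if $\alpha+\langle\theta,x\rangle\le c-\varepsilon$ on $F$ for some $\varepsilon>0$, then $(\alpha,\theta)\in D_{\widehat F}$ by (6).

Hence $\operatorname{cl}D_{\widehat F}$ is the polar cone of $\widehat F$ translated by $(c,0)$. Therefore
$$\sigma_{D_{\widehat F}}(s,v)=\begin{cases}cs,&(s,v)\in\operatorname{cl}\widehat F,\\ \infty,&\text{otherwise.}\end{cases}\tag{7}$$
Taking $F=C$ gives $B=\operatorname{cl}\widehat C$. By Theorem 4, $\operatorname{dom}I_\varphi=\operatorname{cl}C$. Since $\operatorname{dom}\kappa_\varphi=C$, closedness is necessary.

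Now let $C$ be closed. Then every point of $\operatorname{cl}\widehat C$ with positive first coordinate lies in $\widehat C$. To check (5), write $(1,y)=b+w$ with $b\in\widehat C$ and $w\in\operatorname{cl}\widehat C$. Then $y\in C$, so $y\in\operatorname{ri}F$ for some face $F$. There are two cases.

- If $w$ has positive first coordinate, then $w\in\widehat C$. The face property gives $b,w\in\widehat F$.
- Otherwise the ray $\{b+tw:t\ge0\}$ lies in $\widehat C$ and passes through $(1,y)$ at $t=1$. So it lies in $\widehat F$. Thus $b\in\widehat F$ and $w\in\operatorname{cl}\widehat F$.

In both cases (4) and (7) give $J(1,y)\le J(b)+\sigma(w)$. ∎

*Proof of Theorem 3(b).* Feasible densities are positive a.e. By Lemma 4, $Z_G$ has full measure for every face $G$ of $M$. Hence $M\subset L_G$ and $G=M$. So $M$ is relatively open, and condition (ii) of Theorem 5(a) is trivial.

If $b\in M$ and $v\in B$, then $b+2v\in\operatorname{dom}K^*\subset\operatorname{cl}M$, so $b+v\in M$. Thus (i) holds with $E=\mathbb R^{d+1}$. ∎

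## 6. Proof of Theorem 2

We show that (d) implies (c) for every $\varphi$ allowed in the theorem. This includes (a), which trivially implies (b). We then show that if (d) fails, both (b) and (c) fail. Throughout, (i) and (ii) are the conditions of Theorem 5(a) for $E=\{1\}\times\mathbb R^d$.

### Sufficiency

Assume (S1) and (S2), and let $P\sim\nu$. By iteration and convexity, (S1) gives $C+tu\subset C$ for every $t\ge0$ and every escape direction $u$.

Fix a face $F$ and a point $x_0\in\operatorname{ri}F$. The problem and the escape directions are invariant under translation, so assume $x_0=0$. Let $\Sigma$ be the support of $\nu|_{\mathbb R^d\setminus\operatorname{aff}F}$. Let $U$ be the compact, possibly empty, set of escape directions of this restriction.

*Step 1: a linear bound off the face.* We claim that
$$\operatorname{conv}U\cap\operatorname{lin}F=\emptyset.$$
Suppose $w=\sum_j\lambda_ju_j\in\operatorname{lin}F$ is a convex combination of points of $U$ with positive weights. For small $\varepsilon>0$ we have $\varepsilon w\in F$, while each $\varepsilon u_j$ lies in $C$. Since $F$ is a face, $\varepsilon u_j\in F$. This contradicts (S2).

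By strong separation, there is $\ell\in F^\perp$ with $\langle\ell,u\rangle\ge2$ on $U$. If $U$ is empty, take $\ell=0$. There is then $R\ge0$ such that
$$|x|\le R+\langle\ell,x\rangle\qquad(x\in\Sigma).\tag{8}$$
Otherwise there would be points $x_n\in\Sigma$ with $|x_n|>n+\langle\ell,x_n\rangle$. They would yield some $u\in U$ with $\langle\ell,u\rangle\le1$.

*Step 2: condition (ii).* Let $(\alpha,\theta)\in D_{\widehat F}$. The affine function
$$x\mapsto\alpha+\langle\theta-|\theta|\ell,x\rangle$$
equals $\alpha+\langle\theta,x\rangle$ on $\operatorname{aff}F$. By (8), it is at most $\alpha+|\theta|R$ a.e. elsewhere. Since $\varphi^*$ is finite and nondecreasing, $(\alpha,\theta-|\theta|\ell)\in D$. As $(0,\ell)\in L_{\widehat F}^\perp$, this proves (ii).

*Step 3: condition (i).* Let $(0,v)\in B$. We must show $x_0+v=v\in C$.

Since $M+B\subset\operatorname{cl}M$, we have $nv\in\operatorname{cl}C$ for every $n\ge1$. Choose $z_n\in\operatorname{conv}\operatorname{supp}\nu$ with $|z_n-nv|\le1$. By (6), $\operatorname{supp}\nu\subset\operatorname{cl}F\cup\Sigma$. Since $0\in F$, we can write
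$$z_n=p_n+q_n,\qquad p_n\in\operatorname{cl}F,\qquad q_n=\sum_j\lambda_{nj}x_{nj},$$
where the sum is finite, $x_{nj}\in\Sigma$, $\lambda_{nj}\ge0$ and $\sum_j\lambda_{nj}\le1$. From (8) and $\langle\ell,p_n\rangle=0$ we get
$$\sum_j\lambda_{nj}|x_{nj}|\le R+\langle\ell,z_n\rangle=O(n).\tag{9}$$
So along a subsequence, $q_n/n\to q$ and $p_n/n\to p$, with $p+q=v$. The point $2p=\lim 2p_n/n$ lies in $\operatorname{cl}F$. Since $0\in\operatorname{ri}F$, we get $p\in F$.

Let $\mathcal N$ be the convex cone generated by $U\cup\{0\}$. It is closed, because $\operatorname{conv}U$ is compact and does not contain $0$. By the definition of $U$, for every $\varepsilon>0$ there is $R_\varepsilon\ge 0$ with
$$\operatorname{dist}(x,\mathcal N)\le\varepsilon|x|+R_\varepsilon\qquad(x\in\Sigma).$$
Distance to a convex cone is sublinear. So (9) gives $\operatorname{dist}(q_n,\mathcal N)=o(n)$, and hence $q\in\mathcal N$. Now (S1) yields $v=p+q\in C$.

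Every point of $C$ lies in the relative interior of some face, so (i) holds. Theorem 5(a) gives $\kappa_\varphi=I_\varphi$.

### Necessity

Suppose (d) fails. Choose an open set $O$ and an escape direction $u$ of $\nu|_O$ as follows.

- **Case 1: (S1) fails.** Take $O=\mathbb R^d$, and $u$ with $C+u\not\subset C$.
- **Case 2: (S2) fails for a face $F$.** Take $O=\mathbb R^d\setminus\operatorname{aff}F$, and $u\in\operatorname{lin}F$.

We build a prior whose tails are very light, except along a sequence in $O$ with direction $u$. Define a finite measure $P_0\sim\nu$ by
$$dP_0=\frac{d\nu}{\varphi^*((1+|x|)^2)}.$$
Every affine function is at most $(1+|x|)^2$ outside a bounded set. Hence
$$\int\varphi^*(\alpha+\langle\theta,x\rangle)\,dP_0<\infty\qquad\text{for all }\alpha,\theta.\tag{10}$$

Choose $x_n\in\operatorname{supp}(\nu|_O)$ with $r_n:=|x_n|\ge4^n$ and $x_n/r_n\to u$. Let $\nu_n$ be $\nu$ conditioned on $O\cap\{|x-x_n|<1\}$. Then
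$$|x-r_nu|\le\varepsilon_n:=1+|x_n-r_nu|\quad\nu_n\text{-a.e.},\qquad\varepsilon_n=o(r_n).$$
Given summable weights $w_n>0$, let $P$ be the normalization of $P_0+\sum_nw_n\nu_n$. Then $P\sim\nu$.

It suffices to choose the weights so that $\sigma(0,u)<\infty$. In Case 1, condition (i) then fails. In Case 2, $P$ is a multiple of $P_0$ on $\operatorname{aff}F$, so $D_{\widehat F}=\mathbb R^{d+1}$ by (10). Since $(0,u)\in L_{\widehat F}$, condition (ii) then fails by (1).

*Failure of (c).* Take $w_n=2^{-n}$. If $\langle\theta,u\rangle>0$, then $\varphi^*(r)\ge r$ gives, for large $n$,
$$w_n\int\varphi^*(\alpha+\langle\theta,x\rangle)\,d\nu_n\ge\tfrac12\,2^{-n}r_n\langle\theta,u\rangle.$$
The right side tends to infinity. So $\langle\theta,u\rangle\le0$ for all $(\alpha,\theta)\in D$, and $\sigma(0,u)=0$.

*Failure of (b).* Use the construction for relative entropy, with $w_n=\exp(-r_n+\sqrt{r_n\varepsilon_n})$. Then
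$$\log\Big(w_n\int e^{\langle\theta,x\rangle}d\nu_n\Big)=r_n(\langle\theta,u\rangle-1)+\sqrt{r_n\varepsilon_n}+\delta_n,\qquad|\delta_n|\le|\theta|\varepsilon_n.$$
We have $1\le\varepsilon_n=o(\sqrt{r_n\varepsilon_n})$ and $\sqrt{r_n\varepsilon_n}=o(r_n)$. If $\langle\theta,u\rangle\ge1$, the displayed quantity tends to $+\infty$. If $\langle\theta,u\rangle<1$, it is eventually at most $-\tfrac12(1-\langle\theta,u\rangle)r_n$.

Taking $\theta=0$ shows that the weights are summable. Together with (10), these estimates give
$$\Theta=\{\theta:\langle\theta,u\rangle<1\}.$$
This set is open, and $\sigma(0,u)=\sigma_\Theta(u)=1$. ∎

## 7. Consequences

Theorem 2 becomes explicit for product supports. The priors themselves need not be products.

**Corollary.** Let $\nu=\nu_1\otimes\dots\otimes\nu_d$, where each $\nu_i$ is a law on $\mathbb R$ that is not a point mass. Then $\kappa\ne I$ for some $P\sim\nu$ if and only if there are indices $i\ne j$ such that

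- $\nu_i$ has an atom at the minimum or maximum of its support, and
- $\nu_j$ has unbounded support.

In that case $P$ can be chosen minimal and steep, with $0\in\operatorname{int}\Theta$.

*Proof.* Taking marginals and products shows that $C=\prod_iC_i$, where $C_i$ is the core of $\nu_i$. The interval $C_i$ contains an endpoint exactly when that endpoint is an atom.

Suppose such $i$ and $j$ exist, and let $a$ be the endpoint atom. The set $F=\{y\in C:y_i=a\}$ is a face. One of $\pm e_j$ is an escape direction of $\nu|_{\{x_i\ne a\}}$, and it lies in $\operatorname{lin}F$. So (S2) fails.

If no such pair exists, one of three cases occurs.

1. All $C_i$ are bounded. Then there are no escape directions.
2. All $C_i$ are open. Then $C$ has no proper face, so (S2) is vacuous. Escape directions are recession directions of $\operatorname{cl}C$, so (S1) holds.
3. One $C_i$ is a closed half-line, and the others are bounded and open. The only escape direction points along that half-line. It is orthogonal to the only proper face.

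In each case (S1) and (S2) hold. ∎

Thus equality holds for every prior with support $\mathbb Z^d$. For every $d\ge2$, it fails for some steep prior with support $\mathbb N_0^d$.

**No condition on the convex hull alone is sharp.** The support $\mathbb N_0e_1\cup\mathbb N_0e_2$ has the same convex hull and the same core as $\mathbb N_0^2$. It satisfies (S1). It also satisfies (S2), because the mass off either axis escapes only along the other. So equality holds for every prior with this support, although it fails for some priors with support $\mathbb N_0^2$.

**The examples tabulated in [14] remain valid.** All but one have a Lebesgue density, have finite support, or are one-dimensional. The exception is the negative multinomial law, where we may assume that all parameters $p_i$ are positive. Its core is the closed orthant, so (A1) follows from $C+\operatorname{bar}\Theta=\operatorname{dom}I\subset\operatorname{cl}C$. For the face spanned by the coordinates in a set $S$,
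$$\Theta_F=\Big\{\theta:\sum_{i\in S}p_ie^{\theta_i}<1\Big\}=\Theta+F^\perp.$$
So (A2) holds, and Theorem 1 gives $\kappa=I$.
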